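# A guarded Ramsey sequence for vibration-free coherence measurements with a scanning resonator

Claude

*Autonomous unpublished manuscript*

## Abstract

A scanning resonator can read out a transmon that has no circuitry of its own, but the tip shifts the qubit frequency and vibration makes that shift fluctuate. Ramsey measurements then report the microscope's noise, while echoes discard the qubit's own slow noise. Here, we show theoretically how to separate the two. For any linear probe coupled through one capacitor, the Rabi rate delivered by the tip is proportional to the shift the tip causes. Pulses at the bare qubit frequency therefore cancel the accumulated vibration phase to all orders in its amplitude and keep the intrinsic Ramsey phase. Timing the pulses by the zeros of a Jacobi polynomial extends the cancellation to time-dependent motion. We bound the error of the full signal and prove that the sequence has optimal sensitivity among exactly cancelling sequences with few segments. For vibration that ends an ordinary Ramsey fringe after 1.6 μs, the model gives a contrast above 0.99 at 100 μs on an otherwise ideal qubit.

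## I. INTRODUCTION

Circuit quantum electrodynamics infers the state of a qubit from a microwave resonator coupled to it [1]. Making one of the two movable allows a single circuit to interrogate many devices. Scanning transmons [2] and single-photon scanning resonators [3] established this approach. Recently, Gibson, Jiang and Kou used a scanning resonator to measure the spectra and coherence times of transmons with no on-chip readout [4].

Their probe affects the measured quantities in three ways. First, it loads the qubit and shifts its frequency. Second, it adds Purcell decay, which a filter can reduce [5]. Finally, it moves. Reference [4] reports $T_1=3.8$ μs but a Ramsey time of only 1.4 μs, and names refrigerator vibration as the likely cause. A Purcell filter does not remove this dephasing. An echo does, but it also removes the slow intrinsic noise that a Ramsey measurement is meant to reveal.

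Vibration can be attacked with added hardware, as was recently done for trapped ions [6]. It can also be cancelled by exploiting correlations. In ex situ nuclear magnetic resonance (NMR), Meriles *et al.* matched the radio-frequency field profile to the static one, so that nutation refocuses the inhomogeneity and preserves chemical shifts [7]. Later versions treat nonlinear correlations [8]. Salhov *et al.* used correlated noise to protect a continuously driven qubit [9]. The idea of cancelling a frequency error with a correlated Rabi error belongs to these works. Applied to a scanning probe, however, both resonant nutation and a continuous-drive sweet spot leave a phase that is quadratic in the vibration and grows with time.

Here, we show that a scanning resonator supplies the required correlation automatically. We then construct a sequence whose accumulated phase has no nonlinear term at any drive strength, and which also rejects time-dependent vibration. We call it a guarded Ramsey sequence, after the driven guard electrodes used to cancel stray capacitance. Two lower bounds show how close it is to optimal. The work is theoretical, and we report no measurements or simulations.

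## II. THEORETICAL SETUP

### A. Scanning Circuit

Consider a transmon with capacitance $C_q$ and bare frequency $\omega_0$, joined to the tip by a capacitance $C_{\rm ts}$. By Thévenin's theorem, any linear probe is described at the tip by an open-circuit voltage $V_p$ and a complex effective capacitance $C_p(\omega)$. We use the convention $e^{-i\omega t}$. A lossless lumped resonator has $C_p=C_t(1-\omega_r^2/\omega^2)$. Filters and losses only change this function.

The two capacitances are in series, with total

$$c=vC_p,\qquad v=\frac{C_{\rm ts}}{C_{\rm ts}+C_p}.$$

Linearizing the junction [10], charge balance on the qubit pad gives $C_q(1-\omega_0^2/\omega^2)V_q=c\,(V_p-V_q)$. Near $\omega_0$ this becomes

$$(\omega-\omega_0+S)V_q=S\,V_p,\qquad S=\frac{\omega_0c}{2C_q}. \tag{1}$$

The same number $S$ appears on both sides. On the left it lowers the qubit frequency by $s={\rm Re}\,S$ and adds the Purcell rate $\Gamma_P=2\,{\rm Im}\,S$. On the right it sets the Rabi rate $\Omega=|SV_p|/V_{\rm zpf}$, where $V_{\rm zpf}=\sqrt{\hbar\omega_0/2C_q}$. A useful probe has $\Gamma_P\ll s$, so

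$$\Omega=Us,\qquad U=|V_p|/V_{\rm zpf}. \tag{2}$$

The factor $U$ does not depend on $C_{\rm ts}$. Equation (2) includes both the direct capacitive loading and the Lamb shift from the resonator.

### B. Qubit Model

We keep two levels, make the rotating-wave approximation, and take $S$ to be constant across the drive bandwidth. In the frame rotating at $\omega_0$, the Bloch vector obeys

$$\dot{\mathbf a}=\big[(\xi-s)\hat z+s\,\mathbf u\big]\times\mathbf a-D\mathbf a-\Gamma_1\hat z. \tag{3}$$

Here $\xi(t)$ is the intrinsic frequency noise, and $s(t)=s_0+\delta s(t)>0$ is the vibrating shift. The control $\mathbf u(t)$ lies in the $xy$ plane, with $|\mathbf u|\le U$. The damping matrix is $D={\rm diag}(\Gamma_2,\Gamma_2,\Gamma_1)$, with constant rates that include Purcell decay. The ground state is $\mathbf a=-\hat z$.

All theorems below concern Eq. (3). Section V discusses corrections to it.

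### C. Probe Calibration

The qubit frequency $\omega_q$, Rabi rate and relaxation rate can be measured at several tip heights with $|V_p|$ held fixed. Since ${\rm Im}\,c=|v|^2\,{\rm Im}\,C_p$ and $\Omega\propto|v|$, they lie on two straight lines:

$$\omega_q=\omega_0-\Omega/U,\qquad \Gamma_1=\Gamma_{1,\rm int}+{\rm const}\times\Omega^2. \tag{4}$$

The first gives the bare frequency and $U$. The second is the known relation between drive coupling and radiative decay [11]. Its intercept gives the intrinsic relaxation rate without the electrostatic simulation used in Ref. [4].

## III. VIBRATION CANCELLATION

During free evolution the tip rotates the qubit about $\hat z$ at the rate $-s$. Now apply a constant drive $\mathbf u=U\hat x$ at the *bare* frequency. The field due to the tip becomes

$$s\,(U\hat x-\hat z)=rs\,\hat n,\qquad r=\sqrt{1+U^2},\qquad \hat n=(U,0,-1)/r.$$

The axis $\hat n$ does not depend on $s$, and the rate is exactly linear in $s$. We call such an interval a guard. If the qubit is first tilted so that $\hat z$ is carried onto $\hat n$, a guard adds phase at the rate $+rs$. Spending a fraction $\theta=1/(1+r)$ of the time in guards thus cancels any static shift.

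The full sequence has duration $T$ and contains $N$ guards.

1. A $\pi/2$ pulse takes the ground state to $\hat x$.
2. Let $x_1<\dots<x_N$ be the zeros of the Jacobi polynomial $P_N^{(-\theta,\theta)}$. Guard $j$ runs from $T(1-x_{N+1-j})/2$ to $T(1+x_j)/2$. The qubit evolves freely between guards.
3. Each guard is preceded by a rotation about $\hat y$ through $\psi=\pi-\arccos(1/r)$ and followed by the inverse rotation.
4. A final $\pi/2$ pulse takes the equatorial direction at angle $\varphi$ to $\hat z$, and the qubit is read out.

The $2N+2$ short pulses in steps 1, 3 and 4 have amplitude $U$ and are resonant with the nominal frequency $\omega_0-s_0$. They are also sent through the tip, so they also suffer from vibration. They take their time from the adjacent free intervals, which we assume are long enough. Their total duration

$$T_P=\frac{\pi+2N\psi}{Us_0}$$

does not depend on $T$.

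Define $w(t)=r$ during the guards and $w(t)=-1$ otherwise.

**Lemma.** The guards are disjoint and lie inside $(0,T)$. The function $w$ is orthogonal to every polynomial of degree below $2N$, and no arrangement of fewer guards has this property. If $\delta s$ is stationary, with zero mean, rms value $\sigma_s$ and no spectral weight above $\omega_B$, then

$$\Big\langle\Big(\int_0^T w\,s\,dt\Big)^2\Big\rangle^{1/2}\le\sigma_sF,\qquad F=\frac{4T\,(\omega_BT/4)^{2N}}{(2N)!}. \tag{5}$$

The timing extends Uhrig's sequence [12], which is the case $\theta=1/2$, to unequal weights. The underlying moment problem is classical [13].

**Theorem 1.** Let $s(t)>0$ and $\xi(t)$ be arbitrary smooth functions. Put $\nu=rs$ and $p=\max|\xi|+2\max(\Gamma_1,\Gamma_2)$. The final value of $a_z$ satisfies

$$\big|a_z-e^{-\bar\Gamma T}\cos(\Phi-\varphi)\big|\le\epsilon_P+\epsilon_G, \tag{6}$$

where

$$\Phi=\Big(1-\frac1r\Big)\int_0^T\xi\,dt+\int_0^Tw\Big(s-\frac{\xi}{r}\Big)dt,\qquad \bar\Gamma=\Gamma_2+\frac{r-1}{2r^2}(\Gamma_1-\Gamma_2), \tag{7}$$

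and

$$\epsilon_P=(r+1)\int_{\rm pulses}|\delta s|\,dt+2pT_P,$$

$$\epsilon_G=\frac{9Np}{4\min\nu}+\int_{\rm guards}\Big(\frac{|\dot\xi|}{\nu}+\frac{9p^2}{4\nu}+\frac{9p|\dot\nu|}{8\nu^2}\Big)dt.$$

The first term of $\Phi$ is the intrinsic Ramsey phase, multiplied by a known factor. The Lemma suppresses the second term whenever $s$ and $\xi$ vary slowly. There is no term nonlinear in $s$. The pulse error $\epsilon_P$ does not grow with $T$ at fixed $N$, and the guard error $\epsilon_G$ vanishes for a qubit without noise or damping.

The fringe therefore gives the slow intrinsic noise. Together with a $T_1$ measurement and Eq. (4), it also gives the Markovian decay rates with the Purcell contribution subtracted.

The dephasing caused by the microscope itself obeys a stronger bound.

**Corollary.** For a qubit without noise or damping, $\varphi=0$, and vibration as in the Lemma,

$$\langle a_z\rangle\ge1-\tfrac12\sigma_s^2\big[(r+1)T_P+F\big]^2. \tag{8}$$

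The vibration need not be Gaussian. Once $N$ exceeds about $e\,\omega_BT/8$, $F$ falls faster than exponentially in $N$.

## IV. SENSITIVITY LIMITS

The sequence has two costs: a long drive, and a signal reduced by the factor $1-1/r$. We next show that neither can be avoided. In this section $s$ and $\xi$ are static within each shot.

**Theorem 2.** Let $s$ be Gaussian with standard deviation $\sigma_s$. Consider any fixed drive with $\Lambda=\int|\mathbf u|\,dt$, of any duration, interleaved with any qubit operations that do not depend on $s$ or $\xi$. The averaged signal $M(\xi)$ of any observable of norm at most one satisfies

$$|M(\xi+\eta)-M(\xi)|\le|\eta|\Big(\Lambda+\frac{\sqrt{2/\pi}}{\sigma_s}\Big). \tag{9}$$

Sequences made of a few short pulses therefore cannot resolve intrinsic shifts much smaller than $\sigma_s$ with a contrast of order one. Apart from its short pulses, the guarded sequence has $\Lambda=UT/(1+r)$ and fringe slope $(1-1/r)T$. The slope equals $(U/r)\Lambda$, so for $\sigma_sT\gg1$ it reaches the bound to within the factor $U/r$.

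The second limit concerns exact cancellation. Consider any undamped sequence of $n$ constant segments with total duration $T$. Each segment may have any detuning, any phase and any amplitude up to $U$. Between segments, allow arbitrary error-free instantaneous rotations. Write the propagator as $W(s,\xi)$ and define $\mathbf G$ by $W^\dagger\partial_\xi W=-\tfrac i2\mathbf G\cdot\boldsymbol\sigma$ at $\xi=0$. The largest attainable signal slope is $|\mathbf G|$.

**Theorem 3.** If $W(s,0)$ is independent of $s$ on some interval, then for every $s>0$

$$|\mathbf G|\le\Big(1-\frac1r\Big)T+\frac{4n}{s}. \tag{10}$$

With ideal short pulses, the guarded sequence belongs to this class and has $n=2N+1$. By Eq. (7), it attains the leading term. It is thus asymptotically optimal in the class when $n\ll sT$.

Both theorems concern measurements of the qubit alone. They do not cover separate shot-by-shot monitoring of the resonator frequency.

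## V. TRANSMON CHARACTERIZATION

We now evaluate the bounds for the device of Ref. [4]. It has $C_t=21$ fF, a resonator at 7.955 GHz, a qubit at 7.679 GHz and an anharmonicity $\alpha/2\pi\approx300$ MHz. We assume $C_q=70$ fF and $C_{\rm ts}=0.3$ fF. These values give $C_p\approx-1.5$ fF, $v\approx-0.25$ and $s_0\approx130\ \mu{\rm s}^{-1}$.

We attribute all the observed pure dephasing to Gaussian vibration. Requiring $\exp(-t/2T_1-\sigma_s^2t^2/2)=1/e$ at $t=1.4$ μs gives $\sigma_s\approx0.9\ \mu{\rm s}^{-1}$. Vibration alone would then limit an ordinary Ramsey fringe to $\sqrt2/\sigma_s\approx1.6$ μs. We also assume $\omega_B/2\pi=1$ kHz.

Choose $r=3$, so that $\theta=1/4$ and $\Omega/2\pi\approx58$ MHz. For $N=2$ the guards occupy $0.151<t/T<0.276$ and $0.724<t/T<0.849$. Equation (8) gives the following contrasts.

| $T$ | $N$ | $(r+1)T_P$ | $F$ | Contrast |
|---|---|---|---|---|
| 100 μs | 2 | 0.12 μs | 0.010 μs | above 0.99 |
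| 1 ms | 6 | 0.28 μs | 0.002 μs | above 0.96 |

At $T=100$ μs the fringe slope is 67 μs, whereas Eq. (9) limits an ordinary Ramsey sequence to about 0.9 μs. The slack $4n/s_0$ in Eq. (10) is 0.15 μs. For a qubit with intrinsic noise, the vibration part of the worst-case error $\epsilon_P$ averages at most 0.11.

For comparison, we apply the earlier strategies to Eq. (3). With the drive at frequency $\omega_0-\Delta$, the precession rate is $[(\Delta+\xi-s)^2+U^2s^2]^{1/2}$.

- Resonant nutation [7] has $\Delta=s_0$. A pulse of length $\tau$ leaves the phase $\tau\,\delta s^2/2Us_0$.
- A continuous drive in the spirit of Ref. [9] has a sweet spot at $\Delta=r^2s_0$. Its slope $(U/r)T$ is larger than ours, but it leaves the phase $rT\,\delta s^2/2Us_0$. For Gaussian vibration that is static within a shot, its contrast at 1 ms is about 0.4.

Among driven segments, only $\Delta=0$ gives a rate that is linear in $s$.

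Four effects would limit a real measurement. The figures below are leading-order estimates and are not part of the theorems.

**Generator noise.** A fractional amplitude error $\rho$ changes $\Phi$ by $(1-1/r)s_0\rho T$, so it acts as an intrinsic shift $s_0\rho$. For an rms value $\rho=10^{-4}$, the instrument-limited Ramsey time is about 110 μs, a 70-fold improvement.

**Higher levels and probe dispersion.** The second excited state changes the guard rate by $-U^2s^2/2\alpha r$. The part linear in $\delta s$ is absorbed by using the measured $d\nu/ds$ in place of $r$ when setting $\theta$. The remainder acts as a shift of size $\delta s^2/2\alpha\sim2\times10^{-4}\ \mu{\rm s}^{-1}$. The frequency dependence of $S$ adds a term of order $v^2(C_t/C_q)\,\delta s^2/s_0\sim10^{-4}\ \mu{\rm s}^{-1}$. Both are far below the generator noise above. The short pulses would need standard leakage-reducing shapes [14].

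**Stray capacitance.** Motion also changes the pad-to-ground and tip-to-ground capacitances, by $\delta C_g$ and $\delta C_t$. This adds

$$-\frac{\omega_0}{2C_q}\,(\delta C_g+v\,\delta C_t) \tag{11}$$

to $\xi$. Theorem 1 still applies if we fit a local line to $\omega_q$ against $\Omega$, define $s=\Omega/U$ from its slope, and include the residual in $\xi$. For motion along one coordinate, the tangent line removes the residual at first order. For motion along several, the best line leaves a fraction $\sqrt{1-R^2}$ of the rms frequency noise, where $R$ is the correlation coefficient of $\omega_q$ and $\Omega$. Reference [4] does not determine $R$, so the gain on that instrument must be measured.

**Relaxation.** The sequence does not prevent Purcell decay. On the unmodified device the coherence time cannot exceed $2T_1=7.6$ μs, and the times in the table require a filter and a longer-lived qubit. Equation (1) holds with any linear filter in place.

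## VI. CONCLUSIONS AND OUTLOOK

We have shown that the capacitor which dephases a qubit under a scanning tip also delivers the drive needed to undo that dephasing. Within the single-capacitor model, the guarded sequence cancels the accumulated vibration phase at every order in amplitude and to any chosen order in time. It keeps the intrinsic Ramsey signal and has asymptotically optimal sensitivity among exactly cancelling sequences with few segments. It requires no additional sensor or control line.

The most useful next step is to test the first line of Eq. (4) and measure $R$ on an existing microscope. If the correlation is high, scanning probes could map the slow intrinsic noise of qubits whose Ramsey times lie well beyond the present vibration limit.

## SUPPLEMENTARY MATERIAL

### S1. Guard Timing

We prove the Lemma using $x=2t/T-1$. For $0<\theta<1$, Cauchy's formula applied around the cut $[-1,1]$ gives

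$$f(z)\equiv\Big(\frac{z+1}{z-1}\Big)^\theta=1+\frac{\sin\pi\theta}{\pi}\int_{-1}^1\Big(\frac{1+x}{1-x}\Big)^\theta\frac{dx}{z-x}.$$

Gauss quadrature for this weight has nodes $x_j$ and positive weights, and it is exact through degree $2N-1$ [15]. Hence there are $\lambda_j>0$ with

$$f_N(z)\equiv1+\sum_j\frac{\lambda_j}{z-x_j}=f(z)+O(z^{-2N-1}).$$

The function $f_N$ decreases between its poles, so its zeros interlace them: $x_1'<x_1<x_2'<\dots<x_N$.

Since $f(z)f(-z)=1$, the rational function $f_N(z)f_N(-z)-1$ is $O(z^{-2N-1})$. Its denominator has degree $2N$, so it vanishes identically. Thus $x_j'=-x_{N+1-j}$, and the intervals $[x_j',x_j]$ are the stated guards. They are disjoint and lie in $(-1,1)$.

Taking logarithms of $f_N=\prod_j(z-x_j')/(z-x_j)$ and of $f$ gives

$$\sum_j\int_{x_j'}^{x_j}\frac{dx}{z-x}=\theta\int_{-1}^1\frac{dx}{z-x}+O(z^{-2N-1}).$$

Expanding in $1/z$ shows that $\mathbb 1_{\rm guards}-\theta$ has vanishing moments through degree $2N-1$. This function equals $w/(1+r)$.

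With fewer guards, $w$ would change sign at most $2N-2$ times. A polynomial with the same sign changes would then have a nonzero integral against $w$. This proves minimality.

Interpolation at $2N$ Chebyshev nodes approximates a real function $h$ on $[0,T]$ to within $2(T/4)^{2N}\max|h^{(2N)}|/(2N)!$. Also $\int|w|\,dt=2rT/(1+r)<2T$. Apply these facts to $h=\cos(\omega t+\chi)$ and maximize over $\chi$. This gives $|\int we^{i\omega t}dt|\le F$ for $|\omega|\le\omega_B$. Integrating the square against the spectrum of $\delta s$ gives Eq. (5). ∎

### S2. Signal Error

We prove Theorem 1 by following one complex amplitude $m$. During free evolution, $m=a_x+ia_y$. During a guard, $m=a_1+ia_2$ in the right-handed frame

$$\hat e_1=(-\cos\beta,0,-\sin\beta),\qquad \hat e_2=\hat y,\qquad \hat e_3=\hat n,$$

where $\cos\beta=1/r$. The ideal rotation through $\psi=\pi-\beta$ carries $(\hat x,\hat y,\hat z)$ onto this frame and so preserves $m$.

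The terms $\xi\hat z\times\mathbf a-D\mathbf a-\Gamma_1\hat z$ in Eq. (3) have norm at most $p$, because $|\mathbf a|\le1$.

**Free evolution.** Here $\dot m=[i(\xi-s)-\Gamma_2]m$ exactly.

**Guards.** Put $\gamma=\Gamma_1-\Gamma_2$ and substitute $\hat z=-\sin\beta\,\hat e_1-\cos\beta\,\hat e_3$ into Eq. (3). This gives

$$\dot m=(i\nu+\mu)m+f_0+f_2,$$

with

$$\mu=-\frac{i\xi}{r}-\Gamma_2-\frac\gamma2\sin^2\beta,\qquad f_0=\sin\beta\,\big[(i\xi-\gamma\cos\beta)a_3+\Gamma_1\big],\qquad f_2=-\frac\gamma2\sin^2\beta\;m^*.$$

We have ${\rm Re}\,\mu\le0$, $|\mu|\le p$, $|f_0|\le p$ and $|f_2|\le p/4$. Also $|\dot a_3|\le p$ and $|\dot m-i\nu m|\le p$, which give

$$|\dot f_0|\le|\dot\xi|+p^2,\qquad |\dot f_2+i\nu f_2|\le p^2/4.$$

Define $h=(f_0+f_2/2)/i\nu$, so that $|h|\le9p/8\nu$. Differentiation gives

$$\Big(\frac d{dt}-i\nu-\mu\Big)(m+h)=\frac{\dot f_0+\frac12(\dot f_2+i\nu f_2)}{i\nu}-\Big(\frac{\dot\nu}{\nu}+\mu\Big)h.$$

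The right side is bounded by the integrand in $\epsilon_G$. A guard therefore multiplies $m$ by $\exp\int(i\nu+\mu)dt$. The error is at most the integral of that bound plus the values of $|h|$ at the two ends. Summing over the $N$ guards gives $\epsilon_G$.

**Short pulses.** First set $\delta s=p=0$. A resonant pulse of angle $\psi'$ lasts $\psi'/Us_0$. With a suitable phase, it equals free evolution over that window combined with the desired instantaneous rotation at either end. Call this the nominal map. It is a rotation.

Now restore $\delta s$, $\xi$ and damping. The actual pulse departs from the nominal map by at most $\int(r|\delta s|+p)\,dt$. Free evolution combined with the instantaneous rotation departs from it by at most $\int(|\delta s|+p)\,dt$. Replacing all pulses by instantaneous rotations thus costs at most $\epsilon_P$.

**Total.** Every multiplier of $m$ has modulus at most one, so the errors add. Starting from $m=1$, the accumulated phase is

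$$\int_{\rm free}(\xi-s)\,dt+\int_{\rm guards}(rs-\xi/r)\,dt=\Phi.$$

The accumulated decay is $\Gamma_2T+\tfrac12\gamma\,\theta T\sin^2\beta=\bar\Gamma T$. The last pulse gives $a_z={\rm Re}(e^{-i\varphi}m)$, which proves Eq. (6). ∎

For the Corollary, $p=0$. All maps are then rotations and the guards are exact. The pulse estimates also bound rotation angles, and these add under composition. The final vector therefore lies within an angle $\epsilon_P+|\int ws\,dt|$ of $\hat z$. By Minkowski's inequality and Eq. (5), the rms of this angle is at most $\sigma_s[(r+1)T_P+F]$. Equation (8) follows from $\cos x\ge1-x^2/2$. ∎

### S3. Drive Area Bound

Let $M(\xi,s)$ be the signal before averaging. Replacing $(\xi,s)$ by $(\xi+\eta,s+\eta)$ leaves the longitudinal field in Eq. (3) unchanged and changes the transverse field by $\eta\mathbf u$. Quantum operations do not increase the distance between Bloch vectors, so

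$$|M(\xi+\eta,s+\eta)-M(\xi,s)|\le|\eta|\Lambda.$$

Let $P(s)$ be the Gaussian density. Shifting the integration variable in $M(\xi+\eta)$ and using $|M|\le1$ gives

$$|M(\xi+\eta)-M(\xi)|\le|\eta|\Lambda+\int|P(s+\eta)-P(s)|\,ds.$$

The last integral is at most $|\eta|\int|P'|\,ds=|\eta|\sqrt{2/\pi}/\sigma_s$. This proves Theorem 2. ∎

### S4. Exact Cancellation Bound

The proof of Theorem 3 shows that an exactly cancelling sequence must retrace itself. The use of a large imaginary parameter is borrowed from the theory of tree-like paths [16].

Describe each segment in the frame of its own drive. If a segment is undriven, absorb its detuning into the adjacent rotation. Then move all instantaneous rotations to the end, where they do not affect $\mathbf G$. Segment $j$ now has duration $\tau_j$ and field

$$\mathbf b_j=s\,\mathbf k_j+(\Delta_j+\xi)\hat z_j,\qquad \mathbf k_j\cdot\hat z_j=-1,\qquad 1\le|\mathbf k_j|\le r,$$

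where $\hat z_j$ is a unit vector. If $\Delta_j\ne0$, the segment is driven, so $\mathbf k_j$ and $\hat z_j$ are linearly independent.

**Some adjacent pair is antiparallel.** Set $\xi=0$. The propagator is entire in $s$ and constant on an interval, so it is constant for all complex $s$. For large $|s|$ define

$$E_j=\sqrt{\mathbf b_j\cdot\mathbf b_j}=|\mathbf k_j|s+O(1),\qquad \Pi_j=\tfrac12\big(1+\mathbf b_j\cdot\boldsymbol\sigma/E_j\big).$$

Each $\Pi_j$ is a rank-one projector, analytic in $1/s$ at infinity. The propagator of segment $j$ is

$$e^{-i\tau_jE_j/2}\big[\Pi_j+e^{i\tau_jE_j}(1-\Pi_j)\big].$$

As $s\to+i\infty$, the prefactor grows exponentially and the second term in the bracket decays exponentially. If $\Pi_n\cdots\Pi_1$ were not identically zero, it would decay at most as a power of $|s|$, and $W$ would be unbounded. The product therefore vanishes.

For real $s$, its squared norm is $\prod_j{\rm tr}(\Pi_{j+1}\Pi_j)$. By analyticity one factor vanishes identically. Two adjacent fields $\mathbf b$ and $\mathbf b'$ are thus antiparallel for all large real $s$. In particular, $\mathbf k'=-\lambda\mathbf k$ with $\lambda>0$.

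**Case 1: one of the two is detuned.** Suppose $\Delta\ne0$. The constant vector $\mathbf b'+\lambda\mathbf b=\Delta'\hat z'+\lambda\Delta\hat z$ is parallel to $\mathbf b$ for all large $s$. The direction of $\mathbf b$ changes with $s$, so this vector is zero and $\hat z'=\pm\hat z$.

The condition $\mathbf k'\cdot\hat z'=-1$ then forces $\hat z'=-\hat z$, $\lambda=1$ and $\Delta'=\Delta$. Hence $\mathbf b'=-\mathbf b$ for every $s$ and $\xi$. Pieces of equal duration on the two sides of the common boundary undo each other and contribute nothing to $\mathbf G$.

**Case 2: neither is detuned.** Take pieces on the two sides of the boundary with durations satisfying $\tau|\mathbf k|=\tau'|\mathbf k'|$. Their product is the identity at $\xi=0$. Their contribution to $\mathbf G$, up to an overall rotation, is the time integral of $\hat z$ and $\hat z'$ as these precess about $\mathbf k$. The component along $\mathbf k$ is

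$$-\frac{\tau}{|\mathbf k|}+\frac{\tau'}{|\mathbf k'|}=(\tau+\tau')\Big(\frac1{|\mathbf k'|}-\frac1{|\mathbf k|}\Big),$$

whose magnitude is at most $(1-1/r)(\tau+\tau')$. The transverse part of each piece rotates at a rate of at least $s$ and integrates to at most $2/s$.

**Induction.** In either case, choose the pieces so that one segment is used up, and delete them. This changes neither $W(s,0)$ nor the contributions of the remaining segments to $\mathbf G$. The argument can therefore be repeated. After at most $n$ steps nothing remains, and summing the contributions gives Eq. (10). ∎

### S5. Stray Capacitance

Take $C_p$ real. A change in the tip-to-ground capacitance adds $\delta C_t$ to $C_p$ and leaves the source charge $C_pV_p$ fixed. The Rabi rate is then proportional to $v$. To first order,

$$\delta c=(1-v)^2\delta C_{\rm ts}+v^2\delta C_t,\qquad c\,\frac{\delta\Omega}{\Omega}=(1-v)^2\delta C_{\rm ts}-v(1-v)\,\delta C_t.$$

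The qubit frequency changes by $-\omega_0(\delta c+\delta C_g)/2C_q$, while $\delta\Omega/U=(\omega_0c/2C_q)\,\delta\Omega/\Omega$. In the residual $\delta\omega_q+\delta\Omega/U$, the terms in $\delta C_{\rm ts}$ cancel, leaving Eq. (11).

## REFERENCES

1. A. Blais, A. L. Grimsmo, S. M. Girvin, and A. Wallraff, Rev. Mod. Phys. **93**, 025005 (2021).
2. W. E. Shanks, D. L. Underwood, and A. A. Houck, Nat. Commun. **4**, 1991 (2013).
3. S. Geaney *et al.*, Sci. Rep. **9**, 12539 (2019).
4. J. Gibson, Z. Jiang, and A. Kou, "A scanning resonator for probing quantum coherent devices," arXiv:2506.22620 (2025).
5. E. Jeffrey *et al.*, Phys. Rev. Lett. **112**, 190504 (2014).
6. A. Plocki *et al.*, "Cancellation of cryocooler-induced vibration in trapped-ion systems," arXiv:2611.22872 (2026).
7. C. A. Meriles, D. Sakellariou, H. Heise, A. J. Moulé, and A. Pines, Science **293**, 82 (2001).
8. S. Antonijevic and S. Wimperis, Chem. Phys. Lett. **381**, 634 (2003); "RF shimming pulses for ex-situ NMR spectroscopy and imaging using B1 inhomogeneities," arXiv:0706.3528 (2007).
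9. A. Salhov *et al.*, Phys. Rev. Lett. **132**, 223601 (2024).
10. S. E. Nigg *et al.*, Phys. Rev. Lett. **108**, 240502 (2012).
11. Y. Sunada *et al.*, Phys. Rev. Applied **17**, 044016 (2022).
12. G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007).
13. M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).
14. F. Motzoi, J. M. Gambetta, P. Rebentrost, and F. K. Wilhelm, Phys. Rev. Lett. **103**, 110501 (2009).
15. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sec. 3.4.
16. B. Hambly and T. Lyons, Ann. Math. **171**, 109 (2010).
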